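\documentclass[reqno]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{dfn}{Definition}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}
\title[The inverse resonance problem]{A short proof of the inverse resonance theorem of Brown and Weikard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
If $q_0$ is a rational or simply periodic algebro-geometric potential, then, up to a shift of the spectral parameter, $-y''+q_0y=z^2y$ is solved by $\e^{izx}$ times a polynomial in $z$. A compactly supported perturbation of $q_0$ on $[0,\infty)$ therefore has an entire Jost function. The squares of its zeros are the Dirichlet eigenvalues and resonances, and the inverse resonance problem asks whether they determine the potential.

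For real perturbations of $q_0=0$ this follows from Marchenko's inverse scattering theorem (see Korotyaev \cite{K} and Zworski \cite{Z}). Brown, Knowles, and Weikard \cite{BKW} treated complex potentials by recovering the Titchmarsh-Weyl function $M$ from its poles. Brown and Weikard \cite{BW} extended that method to a general uniqueness theorem and applied it to algebro-geometric potentials. They expand $M$ in a series of residues and compute the residues recursively from a Wronskian identity. For the application they construct transformation operators, study the higher derivatives of the kernels, and locate the large resonances. Transformation operators also underlie the later results of Marletta, Shterenberg, and Weikard \cite{MSW} and Shterenberg \cite{S} for $q_0=0$, and of Arrigoni \cite{A} for P\"oschl-Teller potentials on the line.

The proof given here rests on one observation. If two potentials have the same Jost function, then the Wronskian identity says that $M-\tilde M$ is an \emph{even} function of $z$. The Jost function never vanishes at both $z$ and $-z$, so this difference has no poles, and Liouville's theorem applies. No series or residues occur, and multiple zeros need no attention. Moreover, an even function has to be estimated only in the upper half plane. For compactly supported perturbations this removes the transformation operators and the asymptotics of the resonances, and with them all smoothness assumptions. The Wronskian identity is taken from \cite{BKW,BW}. The last step, from $M$ to $q$, adapts Bennewitz's proof \cite{B} of the Borg-Marchenko theorem, a theorem which was extended to complex potentials in \cite{BPW}.

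One point about the statement should be made at the outset.\footnote{All comments on \cite{BW}, and its theorem numbers, refer to the arXiv version.} The class of potentials in \cite{BW} is defined by conditions on a ray and on a sequence of circles. The wording there allows these to vary with the potential, but the reconstruction uses both as known data. We therefore fix them for the class. For the circles this is unavoidable, since we show that the theorem is false otherwise. Uniqueness for perturbations of algebro-geometric potentials requires neither convention.

Section \ref{prelim} contains two lemmas on the Titchmarsh-Weyl function, and Section \ref{mainproof} proves the main theorem, Theorem 1 of \cite{BW}. Sections \ref{ag} and \ref{csp} prove its application, Theorem 4 of \cite{BW}, under weaker hypotheses. Section \ref{circles} gives the counterexample just mentioned and is not used elsewhere.

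\section{Preliminaries} \label{prelim}
Potentials are complex-valued and locally integrable on $[0,\infty)$, and they are identified if they agree almost everywhere. A prime denotes the derivative in $x$, and a tilde marks objects belonging to a second potential $\tilde q$. Let $\theta(\lambda,\cdot)$ and $\phi(\lambda,\cdot)$ solve $-y''+qy=\lambda y$ with $\theta=\phi'=1$ and $\theta'=\phi=0$ at $x=0$. We write $\lambda=z^2$.

Variation of constants and Gronwall's inequality give the following standard estimate. If $|z|\geq1$ and $x,x_0$ lie in a fixed bounded interval, every solution satisfies
\begin{multline} \label{est}
y(x)=y(x_0)\cos z(x-x_0)+y'(x_0)\frac{\sin z(x-x_0)}{z}\\
+O\left(\frac{|y(x_0)|+|y'(x_0)/z|}{|z|}\,\e^{|\Im z||x-x_0|}\right).
\end{multline}
The formula may be differentiated in $x$ if the error is multiplied by $|z|$. In particular, the entire functions $\theta(\cdot,x)$ and $\phi(\cdot,x)$ have order at most $1/2$.

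Fix an open sector $\Sigma$ with vertex $0$ and put $S=\{z:\Im z>0,\ z^2\in\Sigma\}$. We write $q\in\mathcal Q_\Sigma$ if some open half plane $\Lambda$ contains all but a bounded part of $\Sigma$ and none of the numbers $q(x)+r$ with $x,r\geq0$. A potential is of Class I if its equation never has two independent square integrable solutions. If $q$ has both properties and $\lambda\in\Lambda$, then $\theta+m(\lambda)\phi$ is square integrable for exactly one number $m(\lambda)$. This defines the Titchmarsh-Weyl function, which is analytic in $\Lambda$ (see \cite{BMEP}).

Given a potential and a function $M$, put $\chi(z,x)=\theta(z^2,x)+M(z)\phi(z^2,x)$, so that $\chi\phi'-\chi'\phi=1$. The only asymptotic property we need is
\begin{equation} \label{decay}
\chi(z,x)\phi(z^2,x)\to0\quad\text{as $z\to\infty$ along any ray in $S$, for each $x>0$.}
\end{equation}

\begin{lemma} \label{weyl}
If $q\in\mathcal Q_\Sigma$ is of Class I, then \eqref{decay} holds for $M(z)=m(z^2)$.
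\end{lemma}

\begin{proof}
We use the energy identity on which \cite{BMEP} is based. Write $\Lambda=\{\lambda:\Re(\omega\lambda)<a\}$ with $|\omega|=1$. Then $\Re\omega\geq0$ and $\Re(\omega q)\geq a$. Fix $\lambda\in\Lambda$ and let $\delta=a-\Re(\omega\lambda)>0$. Every solution satisfies
$$\Re(\omega y'\bar y)'=\Re(\omega)|y'|^2+\Re(\omega(q-\lambda))|y|^2\geq\delta|y|^2.$$
If $y(b)=0$, it follows that $-\Re(\omega y'\bar y)(x)\geq\delta\int_x^b|y|^2$ for $x\leq b$. Normalize by $|y(0)|+|y'(0)|=1$ and let $b\to\infty$ along a sequence on which the initial values converge. The limit is a nontrivial solution satisfying the same inequality with $b=\infty$. It is therefore a multiple of $\chi$, it has no zeros, and $-\Re(\omega\chi'/\chi)>0$.

Now let $z\in S$ and $k=-iz$, so that $\Re k>0$. Since $\Sigma$ is open and $\Sigma\setminus\Lambda$ is bounded, $\Re(\omega k^2)>0$. The identity $2k\Re k=k^2+|k|^2$ then gives $\Re(\omega k)>0$. Along a ray in $S$ we have $\phi'/\phi=k+o(|k|)$ by \eqref{est}, and hence
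\[\Re\frac{\omega}{\chi\phi}=\Re\frac{\omega\phi'}{\phi}-\Re\frac{\omega\chi'}{\chi}\geq\Re(\omega k)+o(|k|)\to\infty.\qedhere\]
\end{proof}

\begin{lemma} \label{bm}
Let $M$ and $\tilde M$ be meromorphic in $\bb C$ and satisfy \eqref{decay} for $q$ and $\tilde q$, respectively. If $M-c\tilde M$ is a polynomial in $z^2$ for some constant $c\neq0$, then $q=\tilde q$.
\end{lemma}

\begin{proof}
For fixed $x>0$ the expression
$$\chi\tilde\phi-c\tilde\chi\phi=\theta\tilde\phi-c\tilde\theta\phi+(M-c\tilde M)\phi\tilde\phi$$
is an entire function of $\lambda$ of order at most $1/2$. It tends to zero along the rays in $S$, by \eqref{decay} and because $\tilde\phi/\phi\to1$ there. The squares of two such rays cut the $\lambda$-plane into sectors of opening less than $2\pi$. By the theorems of Phragm\'en-Lindel\"of and Liouville the function vanishes identically.

Fix $z$ where $M$ and $\tilde M$ are finite. Away from the isolated zeros of $\phi\tilde\phi$ we have $\chi/\phi=c\tilde\chi/\tilde\phi$. Differentiation in $x$ gives $\tilde\phi^2=c\phi^2$. Thus $\tilde\phi/\phi$ is locally constant, and $q=\tilde q$.
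\end{proof}

\section{The main theorem} \label{mainproof}
\begin{dfn} \label{dcw}
Fix an odd polynomial $W$ of degree $2g+1$, a ray $\Gamma$, and radii $r_n\to\infty$. A potential $q\in\mathcal Q_\Sigma$ of Class I belongs to $\mathcal C_W$ if there is a function $\psi$ on $\bb C\times[0,\infty)$ with the following properties, where $F=\psi(\cdot,0)$, $G=\psi'(\cdot,0)$, and $M=G/F$.
\begin{enumerate}
\item Each $\psi(z,\cdot)$ is a nontrivial solution of $-y''+qy=z^2y$.
\item $F(z)G(-z)-F(-z)G(z)=W(z)$.
\item $\psi(z,\cdot)\in L^2$ for $z$ in a nonempty open subset of $\{z:\Im z>0,\ z^2\in\Lambda\}$.
\item $F$ and $G$ are entire and of finite order.
\item $F(z)/z^g\to1$ as $z\to\infty$ along $\Gamma$.
\item $\max_{|z|=r_n}|M(z)|=o(r_n^{p+1})$ for some integer $p$.
\end{enumerate}
We call $F$ the Jost function.
\end{dfn}

The requirement $z^2\in\Lambda$ in (3) is tacit in \cite{BW}, where this condition serves to identify $M(z)$ with $m(z^2)$. That identity then holds whenever $\Im z>0$ and $z^2\in\Lambda$. Indeed, $\Lambda\setminus[0,\infty)$ is connected, because $\Lambda$ is a half plane mapped into itself by translations to the left. By Lemma \ref{weyl}, $M$ satisfies \eqref{decay}.

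\begin{thm}[Brown and Weikard] \label{main}
Let $q,\tilde q\in\mathcal C_W$, and suppose that $F$ and $W$ have no common zero. If $F$ and $\tilde F$ have the same zeros with the same multiplicities, then $q=\tilde q$.
\end{thm}

\begin{proof}
By Hadamard's theorem $\tilde F=\e^PF$ with a polynomial $P$. By (5), $\e^P$ tends to one along $\Gamma$. Hence $P$ is bounded there, so it is constant, and $\tilde F=F$. Condition (2) reads
\begin{equation} \label{jump}
M(-z)-M(z)=\frac{W(z)}{F(z)F(-z)}.
\end{equation}
The right hand side is the same for both potentials, so $E=M-\tilde M$ is even. If $z_0$ were a pole of $E$, then $-z_0$ would be one too. Both would be zeros of $F$, and (2) would give $W(z_0)=0$, contrary to the hypothesis. Thus $E$ is entire. By (6) and Cauchy's estimates it is a polynomial, and, being even, a polynomial in $z^2$. Lemma \ref{bm} gives $q=\tilde q$.
\end{proof}

The proof in \cite{BW} quotes two further results: that $m(z^2)=iz+o(1)$ along suitable rays \cite{BKW}, and that $m$ determines $q$ \cite{BPW}. Lemmas \ref{weyl} and \ref{bm} take their place. A reader who grants those results may omit both lemmas, since the first result forces the polynomial $E$ to vanish.

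\section{Algebro-geometric potentials} \label{ag}
A meromorphic function $q_0$ is algebro-geometric if $-d^2/dx^2+q_0$ commutes with a differential expression of odd order. The potentials considered in \cite{BW} have no poles on $[0,\infty)$. They are either rational and bounded at infinity, or simply periodic and bounded at the ends of the period strip. By a result of Weikard \cite{W} each of them satisfies the following hypothesis, once a suitable constant has been subtracted. This fact is what defines the Jost solution in \cite{BW}, and we need nothing else about $q_0$.

\begin{hyp} \label{H1}
There are an integer $g\geq0$ and functions $a_0,\dots,a_{g-1}$ on $[0,\infty)$ such that
$$\psi_0(z,x)=\bigl(z^g+a_{g-1}(x)z^{g-1}+\dots+a_0(x)\bigr)\e^{izx}$$
solves $-y''+q_0y=z^2y$ for every $z\in\bb C$.
\end{hyp}

Interpolation in $z$ shows that the $a_j$ are continuously differentiable. Hence
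\begin{equation} \label{base}
\psi_0(z,x)=z^g\e^{izx}(1+O(1/z)),\qquad \psi_0'(z,x)=iz^{g+1}\e^{izx}(1+O(1/z))
\end{equation}
as $z\to\infty$, locally uniformly in $x$. The Wronskian $W(z)$ of $\psi_0(z,\cdot)$ and $\psi_0(-z,\cdot)$ is an odd polynomial, and by \eqref{base} its degree is $2g+1$.

\section{Compactly supported perturbations} \label{csp}
\subsection{The Jost solution}
In this section we assume the following.

\begin{hyp} \label{H2}
$q_0$ satisfies Hypothesis \ref{H1}, and $q-q_0$ is integrable and vanishes outside some interval $[0,R]$.
\end{hyp}

Let $\psi(z,\cdot)$ be the solution of $-y''+qy=z^2y$ which equals $\psi_0(z,\cdot)$ on $[R,\infty)$, and define $F$, $G$, and $M$ as before. Then $F$ and $G$ are entire and satisfy condition (2) of Definition \ref{dcw}. Inserting \eqref{base} into \eqref{est} with $x_0=R$ gives
$$\psi(z,x)=z^g\Bigl(\e^{izx}+O\bigl(|z|^{-1}\e^{-R\Im z+(R-x)|\Im z|}\bigr)\Bigr),\qquad 0\leq x\leq R,$$
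and the corresponding formula for $\psi'$. Thus $F$ and $G$ have order at most one, and
\begin{equation} \label{upper}
|F(z)|\leq C(1+|z|)^g\e^{2R\max\{0,-\Im z\}}.
\end{equation}
Moreover, $\psi$ obeys \eqref{base} when $\Im z\geq0$. In that half plane we therefore have $F(z)/z^g\to1$, $M(z)=O(z)$, and $\chi\phi=\psi\phi/F=O(1/z)$ as $z\to\infty$. In particular, \eqref{decay} holds.

\subsection{Uniqueness}
\begin{thm} \label{pert}
Let $q$ satisfy Hypothesis \ref{H2}, and suppose that $F$ and $W$ have no common zero. Assume that either
\begin{enumerate}
\item[(a)] $\tilde q$ satisfies Hypothesis \ref{H2} for a base potential with the same $W$, or
\item[(b)] $\tilde q\in\mathcal C_W$ for some choice of the ray and the radii.
\end{enumerate}
If $F$ and $\tilde F$ have the same zeros with the same multiplicities, then $q=\tilde q$.
\end{thm}

\begin{proof}
Again $\tilde F=\e^PF$ with a polynomial $P$. The even polynomial $P_0(z)=P(z)+P(-z)$ has degree at most one. In case (a) this is so because $F$ and $\tilde F$ have order at most one. In case (b) it is so because \eqref{jump}, \eqref{upper}, and condition (6) give
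$$\e^{-P_0(z)}=\frac{F(z)F(-z)\bigl(\tilde M(-z)-\tilde M(z)\bigr)}{W(z)}=O(\e^{C|z|})$$
on the circles belonging to $\tilde q$. Hence $c=\e^{P_0}$ is constant.

By \eqref{jump} the function $E=M-c\tilde M$ is even, and it is entire for the same reason as before. In both cases it is polynomially bounded on the upper halves of a sequence of circles $|z|=r_n\to\infty$. Being even, it obeys the same bound on the lower halves. Thus $E$ is a polynomial in $z^2$, and Lemma \ref{bm} applies.
\end{proof}

\subsection{Circles which avoid the resonances}
Theorem \ref{pert} contains the uniqueness statement of \cite[Theorem 4]{BW}. That theorem also asserts that $q\in\mathcal C_W$, under smoothness assumptions which imply that $q-q_0$ is bounded and that
\begin{equation} \label{edge}
(q-q_0)(t)=\gamma(R-t)^n(1+o(1))\quad\text{as $t\uparrow R$}
\end{equation}
for some $\gamma\neq0$ and some integer $n\geq0$. This assertion is no longer needed for uniqueness, but we prove it for completeness. We use the classical device of moving the zeros of an entire function onto a line (see \cite[Chapter 3]{Boas}).

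\begin{thm} \label{member}
Assume Hypothesis \ref{H2} and \eqref{edge}, and let $q-q_0$ be bounded. If $\psi_0$ places $q_0$ in $\mathcal C_W$, then $\psi$ places $q$ in $\mathcal C_W$, for any ray in the upper half plane and suitable radii.\footnote{If an edge of $\Sigma$ is parallel to the boundary of $\Lambda$, then $\Sigma$ must first be narrowed slightly. Otherwise even a bounded perturbation may leave $\mathcal Q_\Sigma$.}
\end{thm}

\begin{proof}
Translating $\Lambda$ shows that $q\in\mathcal Q_\Sigma$. Class I and conditions (1)--(3) are inherited from $q_0$, and (4) and (5) were shown above. Let $f(z)=F(z)F(-z)$. Since $M(z)=O(z)$ for $\Im z\geq0$, equation \eqref{jump} reduces (6) to finding arbitrarily large $r$ such that $|f|\geq r^{-n-4}$ on $|z|=r$.

Integrating $(\psi_0\phi'-\psi_0'\phi)'=(q-q_0)\psi_0\phi$ gives
$$F(z)=\psi_0(z,0)+\int_0^R(q-q_0)(t)\psi_0(z,t)\phi(z^2,t)\,dt.$$
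For $z=-iy$ and $y\to\infty$ we have $\psi_0\phi=z^g(2y)^{-1}\bigl(\e^{2yt}(1+O(1/y))+O(1)\bigr)$. So \eqref{edge} yields $|F(-iy)|\sim|\gamma|\,n!\,y^g(2y)^{-n-2}\e^{2Ry}$, and $|f(iy)|\geq y^{-n-3}\e^{2Ry}$ for large $y$.

Let $z_j$ be the nonzero zeros of $F$. Hadamard's theorem in the variable $z^2$ gives $f(z)=bz^{2\ell}\prod(1-z^2/z_j^2)$. Put $f_*(z)=bz^{2\ell}\prod(1-z^2/|z_j|^2)$. Comparing factors,
$$|f_*(|z|)|\leq|f(z)|\leq|f_*(i|z|)|\quad\text{and}\quad|f_*(z)|\leq|f_*(i|z|)|.$$
By Jensen's formula and \eqref{upper}, $N(t)=\sum\log^+(t/|z_j|)\leq2Rt/\pi+o(t)$. Therefore
$$\sum\log\left(1+\frac{y^2}{|z_j|^2}\right)=\int_0^\infty\frac{4y^2t\,N(t)}{(t^2+y^2)^2}\,dt\leq2Ry+o(y),$$
so $f_*$ has exponential type at most $2R$. If the required circles did not exist, $z^{n+4}f_*(z)$ would be bounded on the real axis. By the Phragm\'en-Lindel\"of theorem it would then be $O(\e^{2R|\Im z|})$. This contradicts the lower bound for $|f(iy)|$.
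\end{proof}

\section{The role of the circles} \label{circles}
The series of residues in \cite{BW} is summed over the discs $|z|<r_n$. The following example shows that the result can depend on the radii, so that they must be fixed in Definition \ref{dcw}.

\begin{thm}
Let $\Sigma$ lie in the upper half plane and let $W(z)=-2iz$. There are real potentials $q\neq\tilde q$ which satisfy Definition \ref{dcw} with the same ray but different radii, and for which $F=\tilde F$ and $F(0)\neq0$.
\end{thm}

We use a special case of the Gelfand-Levitan theorem \cite{GL,L}. Let $w$ be real and continuous, $O(t^{-3})$ at $+\infty$ and $O(\e^{-t^2})$ at $-\infty$, and let $d\rho=\pi^{-1}(\sqrt{t_+}+w(t))\,dt$ have positive density. Then there is a real continuous potential for which $u\mapsto\int u\,\phi(\lambda,\cdot)$ maps the compactly supported $L^2$ functions isometrically into $L^2(\rho)$. The entire functions so obtained are the same as for the zero potential. If the potential is of Class I, then $\rho$ is the measure in the Herglotz representation of $m$. Since $m(\lambda)=i\sqrt\lambda+o(1)$ on nonreal rays, this means that
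\begin{equation} \label{gl}
m(\lambda)=i\sqrt\lambda+\frac1\pi\int_{\bb R}\frac{w(t)\,dt}{t-\lambda}.
\end{equation}

Such a potential is in fact of Class I. Otherwise $\phi(i,\cdot)\in L^2$, and $|U(i)|\leq C\|U\|_{L^2(\rho)}$ for all $U(\lambda)=\int_0^Xu(x)\lambda^{-1/2}\sin(x\sqrt\lambda)\,dx$. Take $u(x)=x\e^{-x^2/(4s)}$ with $s=1+i\tau$, and let $X\to\infty$. Then $U$ tends to a nonzero multiple of $\e^{-s\lambda}$ pointwise. It does so in $L^2(\rho)$ too, by Plancherel's theorem for $t>1$ and dominated convergence for $t<1$. Hence $\e^\tau\leq C\|\e^{-t}\|_{L^2(\rho)}$ for all real $\tau$, which is absurd.

\begin{proof}
Let $\Omega$ be the closed first quadrant and
$$\beta(z)=\frac{i}{\sqrt\pi}\int_0^\infty\e^{iz^2s-s^2/4}\,ds.$$
This function is even and entire, $|\beta(z)|\leq2\exp(|z|^4)$, and $\Im\beta(z)=\e^{-t^2}$ when $t=z^2$ is real. An integration by parts shows that $D=\{z:|\beta(z)|\leq K(1+|z|)^{-2}\}$ contains $\Omega$ for some constant $K$. We shall construct $M$ so that $M$ and $M+\beta$ satisfy condition (6) on alternate circles.

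Let $F_0=1$ and $G_0=iz+\beta$. Put $s_n=0$ for even $n$ and $s_n=\beta$ for odd $n$. For real $\epsilon_n$ define $F_n$ and $G_n$ by
$$F_n=F_{n-1}+\epsilon_n\beta^4(G_{n-1}+s_nF_{n-1}),\qquad G_n+s_nF_n=G_{n-1}+s_nF_{n-1}.$$
This substitution has even coefficients and determinant one, so every pair $(F_n,G_n)$ satisfies condition (2). With $M_n=G_n/F_n$ and $N=M_{n-1}+s_n$ we have
$$F_n/F_{n-1}=1+\epsilon_n\beta^4N,\qquad M_n+s_n=\frac{N}{1+\epsilon_n\beta^4N}.$$
We choose $\epsilon_n$ and $r_n\geq n$ inductively so that
\begin{enumerate}
\item[(i)] $|F_n-F_{n-1}|+|G_n-G_{n-1}|\leq2^{-n}\exp(|z|^5)$ on $\bb C$,
\item[(ii)] $|F_n/F_{n-1}-1|+|M_n-M_{n-1}|\leq2^{-n}(1+|z|)^{-6}$ on $D$,
\item[(iii)] $|\Im(M_n-M_{n-1})|\leq2^{-n-1}\Im M_0$ on $\partial\Omega$, where $\Im M_0=\sqrt{t_+}+\e^{-t^2}$,
\item[(iv)] $|G_n+s_kF_n|<r_k^{15}|F_n|$ on $|z|=r_k$ for $1\leq k\leq n$.
\end{enumerate}

For small $|\epsilon_n|$, (i) holds because $F_{n-1}$ and $G_{n-1}$ are polynomials in $z$ and $\beta$. Likewise (ii) holds because $|N|\leq C(1+|z|)$ on $D$, and (iv) holds for $k<n$ by continuity. For (iii), write $M_n-M_{n-1}=-\epsilon_n\Phi(\beta,N)$ with $\Phi(u,v)=u^4v^2/(1+\epsilon_nu^4v)$. This function is real for real arguments. Its first derivatives are bounded for $|u|\leq K(1+|z|)^{-2}$ and $|v|\leq C(1+|z|)$, uniformly in $z$ and in small $\epsilon_n$. Since $|\Im\beta|+|\Im N|\leq4\Im M_0$ on $\partial\Omega$, (iii) follows for small $|\epsilon_n|$. Fix $a_0\geq2$ so that all this holds for $\epsilon_n=-1/a$ whenever $a\geq a_0$.

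For (iv) with $k=n$ we use a length-area argument. The function $h=\beta^4N$ is a nonconstant quotient of entire functions of order at most four. By Jensen's formula it takes no value more than $T^5$ times in $|z|<2T$, if $T$ is large. Let $\delta=T^{-6}$ and
$$A_a=\{z:T<|z|<2T,\ |h(z)-a|<2\delta\}.$$
By Fubini's theorem the area of $A_a$ is at most $12\pi\delta T^2$ for some $a\in[a_0,a_0+1]$. Also $\iint_{A_a}|dh/dz|^2\leq4\pi\delta^2T^5$. The Cauchy-Schwarz inequality now gives $\iint_{A_a}|dh/dz|<\delta T$ for large $T$. So there is an $r\in(T,2T)$ for which the variation of $h$ on $A_a\cap\{|z|=r\}$ is less than $\delta$. Since $|h|<1$ where this circle meets $\Omega$, we have $|h-a|\geq\delta$ on the whole circle. Take $\epsilon_n=-1/a$. On the circle,
$$M_n+s_n=\beta^{-4}\frac{ah}{a-h}$$
is $O(T^{14})$ outside $D$, and it is $O(T)$ in $D$ by (ii). The constants do not depend on $T$. By condition (2), $F_n$ and $G_n$ have no common zero on the circle, so $r_n=r$ will do when $T$ is large.

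By (i), $F_n$ and $G_n$ converge to entire functions $F$ and $G$ of finite order. Both $(F,G)$ and $(F,G+\beta F)$ satisfy condition (2). By (ii), $F$ has no zeros in $\Omega$ and tends to one there. By (iv), $M=G/F$ satisfies condition (6) on the circles of even index, and $\tilde M=M+\beta$ does so on those of odd index.

As functions of $\lambda=z^2$, both $M-iz$ and $\tilde M-iz$ are analytic in the upper half plane, continuous in its closure, and zero at infinity. By (ii) and (iii) their imaginary parts on $\bb R$ have the properties required of $w$, and each function is the Cauchy integral of its imaginary part. By \eqref{gl}, $M$ and $\tilde M$ are the Titchmarsh-Weyl functions of real potentials $q$ and $\tilde q$ of Class I. These lie in $\mathcal Q_\Sigma$, with $\Lambda$ the upper half plane, and they differ because $M\neq\tilde M$. The functions $\psi=F\theta+G\phi$ and $\tilde\psi=F\tilde\theta+(G+\beta F)\tilde\phi$ have all the required properties.
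\end{proof}

\end{document}
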